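\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Aut}{{\rm Aut}\,}
\newcommand{\Inn}{{\rm Inn}\,}
\newcommand{\Out}{{\rm Out}\,}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cM}{{\mathcal M}}

\title{A classification of the automorphism groups\\ of Beauville surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Beauville surface of unmixed type is built from two coverings of the projective line, each with three branch points, and its automorphism group acts on the complete bipartite graph $K_{3,3}$ having these six points as vertices. We prove that an action of a finite group on $K_{3,3}$ arises in this way if and only if the pointwise stabilisers of the two parts commute with each other. We also prove that a finite group is the automorphism group of a Beauville surface of mixed type if and only if it is an extension of an abelian group by a subgroup of $S_3$. This determines all the automorphism groups of Beauville surfaces. In particular, any finite abelian group and any subgroup of $S_3\wr S_2$ occur together as the inner and outer automorphism groups, extending results of Jones, and the best possible bound for the derived length of the automorphism group is $3$.
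\end{abstract}

\section{Introduction}

A Beauville surface is a rigid complex surface $\cS=(\cC_1\times\cC_2)/G$, where $\cC_1$ and $\cC_2$ are curves of genus at least $2$ and the finite group $G$ acts freely. It is of mixed or unmixed type according to whether or not some element of $G$ interchanges the two curves. These surfaces were defined by Catanese~\cite{Cat}, following an example of Beauville~\cite{Bea}, and their group-theoretic study was begun by Bauer, Catanese and Grunewald~\cite{BCG}; see~\cite{Fai} for a survey. The purpose of this paper is to decide which finite groups are isomorphic to $\Aut\cS$ for some Beauville surface $\cS$.

In the unmixed case, Jones~\cite{Jon} showed that $A=\Aut\cS$ has an abelian normal subgroup $I=\Inn\cS\cong Z(G)$ such that $\Out\cS=A/I$ embeds in $S_3\wr S_2$, so that $A$ has derived length at most $4$. Some of this was found independently by Fuertes and Gonz\'alez-Diez~\cite{FG2}, and corresponding restrictions in the mixed case were given by Gonz\'alez-Diez and Torres-Teigell~\cite[\S5.3]{GT}. In the opposite direction, Jones realised each finite abelian group as $I$, both with $\Out\cS=1$ and with $\Out\cS=S_3\wr S_2$, and also with several intermediate groups. The surfaces with $G$ abelian are treated in~\cite{GJT}, and Catanese and Frapporti~\cite{CF} have recently studied automorphisms of surfaces isogenous to a product with $p_g=q=0$. These results leave open which subgroups of $S_3\wr S_2$ occur, how they can act on $I$, and which extensions are possible.

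We answer all three questions. For an unmixed surface, let $\Omega_i$ be the set of three branch points of $\cC_i\to\cC_i/G$. Then $A$ acts, with kernel $I$, on the complete bipartite graph $K_{3,3}$ with parts $\Omega_1$ and $\Omega_2$. Our main result (Theorem~\ref{unmixed}) is that {\sl an action of a finite group on $K_{3,3}$ is that of the full automorphism group of an unmixed Beauville surface if and only if the pointwise stabilisers of $\Omega_1$ and $\Omega_2$ commute with each other}. The same construction shows (Theorem~\ref{mixed}) that {\sl the automorphism groups of mixed Beauville surfaces are precisely the finite groups having a homomorphism to $S_3$ with abelian kernel}. It follows, for instance, that $H\times Q$ occurs for every finite abelian group $H$ and every $Q\leq S_3\wr S_2$, and that the bound on the derived length can be lowered to $3$ but no further. It also follows that the generalised quaternion groups occur. This corrects a statement in~\cite[\S3.2]{Jon}, as we explain in Section~\ref{nonsplit}. (References to~\cite{Jon} are to the arXiv version.)

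The necessity of these conditions, proved in Section~3, is straightforward; in the unmixed case it is implicit in the descriptions of $\Aut\cS$ in~\cite[\S3.1]{Jon} and~\cite[\S1]{CF}. The substance of the paper is the converse. Rather than choosing $G$ and computing $A$, we start with $A$ and construct the group $E$ which is to be the normaliser of $G$ in ${\rm Aut}(\cC_1\times\cC_2)$. In Section~4 we use amalgamated products to obtain a finite group with the required normal structure, but with no control over its generators. In Section~5 we regain this control by passing to a wreath product with $L_2(p)$. In Section~6 we adjoin two simple factors to make the action free, and we prove the main theorems. Section~7 contains consequences and examples.

\section{Beauville surfaces and the modular group}

All actions will be on the left. A {\sl Beauville surface of unmixed type\/} is a quotient $\cS=(\cC_1\times\cC_2)/G$ such that
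\begin{description}
\item[\rm(a)] the finite group $G$ acts faithfully and holomorphically on two compact Riemann surfaces $\cC_1$ and $\cC_2$ of genus at least $2$, and its diagonal action on $\cC_1\times\cC_2$ is free;
\item[\rm(b)] for each $i$ we have $\cC_i/G\cong{\mathbb P}^1({\mathbb C})$, and the set $\Omega_i\subset\cC_i/G$ of branch points has exactly three elements.
\end{description}
A {\sl Beauville surface of mixed type\/} is a quotient $(\cC_1\times\cC_2)/G^+$, where $G^+$ acts freely, and the elements preserving the two factors form a subgroup $G$ of index $2$ satisfying (a) and (b).

We will obtain our curves from the modular group $\Gamma=PSL_2({\mathbb Z})$, acting on the upper half-plane $\mathbb H$. This group is the free product of cyclic groups of orders $2$ and $3$, with generators whose product is $c:z\mapsto z+1$. Its principal congruence subgroup $F$ of level $2$ is free of rank $2$, and ${\mathbb H}/F\cong{\mathbb P}^1({\mathbb C})\setminus\{0,1,\infty\}$. The quotient $\Gamma/F$ acts as the group of all M\"obius transformations permuting $0,1$ and $\infty$, and we identify it in this way with $S_3$. The stabilisers in $F$ of the cusps are generated by the conjugates of $c^2$ in $\Gamma$. Any subgroup of finite index in $\Gamma$, of genus $g$ with $h$ cusps, is a free product of cyclic groups of orders $2$ or $3$ and a free group of rank $2g+h-1$.

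\begin{lemma}\label{curve}
Let $K$ be a normal subgroup of finite index in $F$, let $G=F/K$, and let $\cC$ be the compactification of ${\mathbb H}/K$. Suppose that the images in $G$ of the conjugates of $c^2$ in $\Gamma$ all have the same order $k>3$. Then $\cC$ has genus at least $2$, the covering $\cC\to\cC/G={\mathbb P}^1({\mathbb C})$ is branched precisely over $0,1$ and $\infty$, and each non-trivial point stabiliser in $G$ is generated by one of these images. The normaliser of $G$ in $\Aut\cC$ is $N_\Gamma(K)/K$.
\end{lemma}

\noindent{\sl Proof.} The description of the branching follows from that of the cusps of $F$, and the Riemann--Hurwitz formula gives $2g(\cC)-2=|G|(1-3/k)>0$. The group $N_\Gamma(K)/K$ acts faithfully on $\cC$ and normalises $G$. Conversely, if $\alpha\in\Aut\cC$ normalises $G$ then it induces a M\"obius transformation permuting the three branch points, so it acts on ${\mathbb H}/F$ as some $\gamma\in\Gamma$ does. It preserves ${\mathbb H}/K$, and so lifts to an automorphism of $\mathbb H$ normalising $K$. This lift lies in $F\gamma$, and hence in $N_\Gamma(K)$. \hfill$\square$

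\medskip

We will use Dickson's description~\cite[Ch.~XII]{Dic} of the subgroups of $L_2(p)=PSL_2({\mathbb F}_p)$, for primes $p\geq 13$. Each proper subgroup is cyclic, dihedral, isomorphic to $A_4$, $S_4$ or $A_5$, or contained in a Borel subgroup $C_p\rtimes C_{(p-1)/2}$. The stabiliser of an unordered pair of points of ${\mathbb P}^1({\mathbb F}_p)$ is a maximal subgroup, dihedral of order $p-1$. The following is well known; the matrices are those used in~\cite[\S4.5]{Jon}.

\begin{lemma}\label{eta}
If $k\geq 4$ and $\ell$ is a prime with $\ell\equiv 1$ {\rm mod}~$(4k)$, then there is an epimorphism $\eta:\Gamma\to L_2(\ell)$ such that $\eta(c^2)$ has order $k$.
\end{lemma}

\noindent{\sl Proof.} Choose $v$ of order $4k$ in ${\mathbb F}_\ell^*$, and send the generators of orders $2$ and $3$ to
\[
a=\pm\begin{pmatrix}0&1\\ -1&0\end{pmatrix}\quad{\rm and}\quad
b=\pm\begin{pmatrix}0&v\\ -v^{-1}&1\end{pmatrix},\quad\hbox{so that}\quad
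\eta(c)=ab=\pm\begin{pmatrix}v^{-1}&-1\\ 0&v\end{pmatrix}.
\]
Then $ab$ has order $2k>6$, so $\langle a,b\rangle$ is not $A_4$, $S_4$ or $A_5$. If it were cyclic or dihedral it would have order $6$. If it lay in a Borel subgroup then $(ab)^6$ would have order dividing $\ell$, which is false. Thus $\eta$ is onto. \hfill$\square$

\section{Restrictions on automorphism groups}

We need two standard facts, for which see~\cite{Cat} or~\cite[\S1]{CF}. First, each automorphism of $\cC_1\times\cC_2$ is given either by automorphisms of $\cC_1$ and $\cC_2$, or by isomorphisms $\cC_1\to\cC_2$ and $\cC_2\to\cC_1$. As in~\cite{Jon} we call it {\sl direct\/} or {\sl indirect\/} respectively. We may therefore identify ${\rm Aut}(\cC_1\times\cC_2)$ with the automorphism group of the disjoint union $\cC_1\sqcup\cC_2$. Secondly, each automorphism of a Beauville surface of either type, presented as in Section~2, lifts to $\cC_1\times\cC_2$.

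\subsection{Surfaces of unmixed type}

Let $\cS=(\cC_1\times\cC_2)/G$ be of unmixed type. Then $A=\Aut\cS=E/G$, where $E$ is the normaliser of $G$ in ${\rm Aut}(\cC_1\sqcup\cC_2)$. Hence $A$ acts on $\cC_1/G\sqcup\cC_2/G$, and it permutes the six points of $\Omega_1\sqcup\Omega_2$, preserving this partition. We regard these points as the vertices of a graph $K_{3,3}$, whose automorphism group is $S_3\wr S_2$, and we call this the {\sl branch action\/} of $A$. Its kernel and image are the groups $I=\Inn\cS\cong Z(G)$ and $\Out\cS$ of~\cite[\S\S3.1, 6.1]{Jon}.

For any action of a group $A$ on $K_{3,3}$, with parts $\Omega_1$ and $\Omega_2$, we write $B_i$ for the subgroup fixing every vertex in $\Omega_i$, so that the kernel is $I=B_1\cap B_2$. We call the action {\sl admissible\/} if
\[[B_1,B_2]=1.\]
In this case $I$ is central in $B_1B_2$, and in particular it is abelian.

\begin{prop}\label{necessary}
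The branch action of the automorphism group of a Beauville surface of unmixed type is admissible.
\end{prop}

\noindent{\sl Proof.} Let $D_i$ be the subgroup of $E$ fixing $\cC_i$ pointwise. If $e\in E$ represents an element of $B_i$, then it induces a M\"obius transformation of $\cC_i/G$ with three fixed points. This is the identity, so $e$ agrees on $\cC_i$ with some $g\in G$, and $g^{-1}e\in D_i$. Thus $D_i$ maps onto $B_i$. The groups $D_1$ and $D_2$ commute since they have disjoint supports in $\cC_1\sqcup\cC_2$. \hfill$\square$

\subsection{Surfaces of mixed type}

A surface $\cS=(\cC_1\times\cC_2)/G^+$ of mixed type is the quotient of the unmixed surface $\cS^0=(\cC_1\times\cC_2)/G$ by the indirect involution $\tau$ which generates $G^+/G$. Any automorphism of $\cC_1\times\cC_2$ normalising $G^+$ also normalises its subgroup $G$ of direct elements, so
\begin{equation}\label{centraliser}
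\Aut\cS\cong C_{\Aut\cS^0}(\tau)/\langle\tau\rangle.
\end{equation}
This group permutes the three orbits of $\tau$ on $\Omega_1\sqcup\Omega_2$, and we again call this its {\sl branch action}. The following restriction is of the kind obtained in~\cite[\S5.3]{GT}.

\begin{prop}\label{necessarymixed}
The branch action of the automorphism group of a Beauville surface of mixed type has an abelian kernel.
\end{prop}

\noindent{\sl Proof.} By (\ref{centraliser}) we can identify $\Aut\cS$ with the group of direct automorphisms of $\cS^0$ commuting with $\tau$. Each orbit of $\tau$ has one point in each $\Omega_i$, so a direct automorphism preserving all three orbits lies in the abelian group $\Inn\cS^0$. \hfill$\square$

\section{Envelopes}

From now until the end of Section~\ref{construction} we fix an admissible action of a finite group $A$ on $K_{3,3}$. The elements preserving each part will be called direct, and the others indirect. The direct elements form a subgroup $A^0$ of index at most $2$. We identify each $\Omega_i$ with $\{0,1,\infty\}$, so that $Q_i:=A^0/B_i$ becomes a subgroup of $S_3=\Gamma/F$, and we let $\Gamma_i$ be its inverse image in $\Gamma$. A homomorphism between two groups with given maps to a group $Q$ is said to be {\sl over\/} $Q$ if it commutes with these maps.

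\subsection{Definitions}

Let $B$ be the external direct product $B_1\times B_2$, with direct factors $D_1=B_1\times 1$ and $D_2=1\times B_2$. By admissibility,
\[\mu:B\to A,\quad (b_1,b_2)\mapsto b_1b_2\]
is a homomorphism. It maps $D_i$ isomorphically onto $B_i$, and its kernel $Z=\{(z,z^{-1})\mid z\in I\}$ is central in $B$. Let $A$ act on $B$ by
\[{}^a(b_1,b_2)=(ab_1a^{-1},ab_2a^{-1})\quad{\rm or}\quad(ab_2a^{-1},ab_1a^{-1})\]
as $a$ is direct or indirect. Using admissibility again, we have
\begin{equation}\label{crossed}
\mu({}^ab)=a\mu(b)a^{-1}\quad{\rm and}\quad{}^{\mu(b)}b'=bb'b^{-1}
\end{equation}
for all $a\in A$ and $b,b'\in B$. In other words, $\mu$ is a crossed module.

Define an {\sl envelope\/} to be a group $E$ containing $B$ as a normal subgroup, together with a homomorphism $\pi:E\to A$ extending $\mu$, such that
\[ebe^{-1}={}^{\pi(e)}b\quad\hbox{for all $e\in E$ and $b\in B$}.\]
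Its {\sl kernel\/} $G=\ker\pi$ centralises $B$, and satisfies $G\cap B=Z$ and $G\cap D_i=1$. We call $e\in E$ direct or indirect as $\pi(e)$ is, and we put $E^0=\pi^{-1}(A^0)$. Each $D_i$ is normal in $E^0$, while indirect elements conjugate $D_1$ to $D_2$. If $\pi$ is onto then the groups $N_i:=E^0/D_i$ fit into exact sequences
\[1\to G\to N_i\to Q_i\to 1.\]
Our aim is to find an envelope in which $N_i$ is a suitable quotient of $\Gamma_i$, so that it acts on a curve $\cC_i$. The next lemma allows us to enlarge envelopes.

\begin{lemma}\label{amalgam}
Let $E,E_1,\ldots,E_k$ be finite envelopes. Suppose that, for each $j$, the groups $E$ and $E_j$ share a subgroup $H_j\geq B$ on which their maps to $A$ agree. Then there is a finite envelope $E^*$ containing $E$, with its map to $A$ extending that of $E$, and there are homomorphisms $E_j\to E^*$ over $A$ which are the identity on $H_j$, such that $E^*$ is generated by $E$ and the images of the groups $E_j$.
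\end{lemma}

\noindent{\sl Proof.} Let $\Lambda$ be obtained from $E$ by forming the free product with each $E_j$ in turn, amalgamating $H_j$. The maps to $A$ combine to give $\pi:\Lambda\to A$, and $\Lambda$ is an envelope since the defining identity holds for a set of generators. As the fundamental group of a finite tree of finite groups, $\Lambda$ contains $E$ and has a free subgroup of finite index~\cite[\S II.2.6]{Ser}, so it is residually finite. It therefore has a normal subgroup $J$ of finite index with $J\cap E=1$, and on intersecting with $\ker\pi$ we may assume that $J\leq\ker\pi$. Take $E^*=\Lambda/J$. \hfill$\square$

\subsection{An envelope with a perfect kernel}

\begin{prop}\label{envelope}
There is a finite envelope $E$, with $\pi$ onto, such that
\begin{description}
\item[\rm(E1)] $G$ is a non-trivial perfect group;
\item[\rm(E2)] $C_E(G)=B$;
\item[\rm(E3)] no indirect element of $E$ has its square in $B$;
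\item[\rm(E4)] for $i=1,2$ there is a homomorphism $\lambda_i:\Gamma_i\to N_i$ over $Q_i$.
\end{description}
\end{prop}

\noindent{\sl Proof.} By (\ref{crossed}), the group $B\rtimes A$ with $\pi(b,a)=\mu(b)a$ is a finite envelope, and $\pi$ is onto. (This is the usual group associated with a crossed module, as in~\cite{Lod}.) We modify it in four steps, writing $E$ and $G$ at each step for the envelope obtained so far and its kernel.

\smallskip

{\sl Step 1: property\/} (E4). For each $i$ and each $q\in Q_i$, let $r$ be the order of $q$ and choose $a\in A^0$ mapping to $q$. Then $a^r\in B_i$, so $a^r=\mu(d)$ for a unique $d\in D_i$, and ${}^ad=d$. Form $B\rtimes\langle x\rangle$, where $x$ has infinite order and acts on $B$ as $a$ does. This is an envelope, with $\pi(x)=a$. By (\ref{crossed}) the element $x^rd^{-1}$ is central, and it generates a subgroup of $\ker\pi$ meeting $B$ trivially. Factoring out this subgroup gives a finite envelope in which $x^r\in D_i$.

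Apply Lemma~\ref{amalgam} to $E$ and all of these envelopes, with each $H_j=B$. In the resulting envelope every $q\in Q_i$ lifts to an element of $N_i$ of the same order as $q$. Since $\Gamma_i$ is a free product of cyclic groups, we can define $\lambda_i$ by sending a generator of each free factor to such a lift of its image in $Q_i$. In each of the remaining steps the old group $E^0$ is embedded over $A$ in the new one, so (E4) is preserved.

\smallskip

{\sl Step 2: a perfect kernel.} For each $g\in G$ the group $\langle g,Z\rangle$ is abelian, so it can be embedded in the centre of a finite perfect group $P_g$. Indeed, a direct product of special linear groups will do, since $SL_{3s}(q)$ is perfect and has a central subgroup $C_s$ when $q\equiv 1$ mod~$(s)$. Let $E_g$ be the central product of $P_g$ and $B$ in which the two copies of $Z$ are identified. This is an envelope, with $\pi$ trivial on $P_g$. In both $E$ and $E_g$ the subgroup $\langle g,Z\rangle$ centralises $B$ and meets it in $Z$, so these two envelopes share the subgroup $H_g=\langle g,Z\rangle B$.

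Apply Lemma~\ref{amalgam} to $E$ and all the envelopes $E_g$, and let $P$ be the normal closure in $E^*$ of the images of the groups $P_g$. Being generated by perfect subgroups, $P$ is perfect. It lies in the kernel of $E^*$, it contains $G$, and $E^*=PE$. The kernel of $E^*$ is therefore $PG=P$.

\smallskip

{\sl Step 3: property\/} (E3). The Mathieu group $M_{10}$ has a subgroup $A_6$ of index $2$ which contains all its involutions~\cite{ATLAS}. Replace $E$ with
\[\{(e,y)\in E\times M_{10}\mid e\in E^0\hbox{ if and only if }y\in A_6\},\]
where $B$ is embedded as $B\times 1$ and $\pi(e,y)=\pi(e)$. This envelope satisfies (E3), and its kernel $G\times A_6$ satisfies (E1).

\smallskip

{\sl Step 4: property\/} (E2). Let $V$ be a direct product of copies of $A_5$ indexed by $E/B$, with $E$ permuting the factors by left multiplication. Then $B$ centralises $V$, and $V\rtimes E$ is an envelope, with $\pi$ trivial on $V$. Its kernel $V\rtimes G$ is perfect, and (E3) follows by projecting to $E$. If $ve$ centralises $V$, where $v\in V$ and $e\in E$, then $e$ normalises each factor of $V$; hence $e\in B$, and so $v\in Z(V)=1$. Thus the centraliser of the kernel is $B$. \hfill$\square$

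\section{Wreath products as quotients}

The homomorphisms $\lambda_i$ may be far from surjective, and the groups $N_i$ may need many generators. In this section we replace them with groups which are quotients of $\Gamma_i$. We also arrange that the corresponding coverings have no more symmetry than we want.

\subsection{A generation theorem}

Let $p\geq 13$ be prime, and let $T=L_2(p)$ act on the set $X$ of $n=p(p+1)/2$ unordered pairs of points of ${\mathbb P}^1({\mathbb F}_p)$. This action is transitive, and the stabilisers $T_x$ $(x\in X)$ are solvable maximal subgroups. They are self-normalising, so distinct elements of $X$ have distinct stabilisers. If $N$ is a group with a given normal subgroup $G$, define
\[N^{[X]}=\{(e_x)\in N^X\mid\hbox{the coset $e_xG$ is independent of $x$}\}.\]
We let $T$ act on this group by $({}^te)_x=e_{t^{-1}x}$. Then $N^{[X]}\rtimes T$ is an extension of the wreath product $G^X\rtimes T$ by $N/G$.

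\begin{thm}\label{generation}
Let $Q\leq S_3$, with inverse image $\Gamma_Q$ in $\Gamma$. Let $N$ be a finite group with a non-trivial perfect normal subgroup $G$ such that $N/G=Q$, and suppose that there is a homomorphism $\lambda:\Gamma_Q\to N$ over $Q$. Then for every sufficiently large prime $p$ there is an epimorphism
\[\theta:\Gamma_Q\to N^{[X]}\rtimes T\]
over $Q$, such that $N_\Gamma(\theta^{-1}(W))=\Gamma_Q$ for every normal subgroup $W$ of $N^{[X]}\rtimes T$ contained in $Z(G)^X$.
\end{thm}

\noindent{\sl Proof.} Let $F_*$ be the intersection of the kernels of all homomorphisms $F\to\Aut S$, where $S$ ranges over the simple quotients of $G$. This is a characteristic subgroup of finite index in $F$, so it is normal in $\Gamma$. It does not depend on $p$, and we take any prime $p\geq 13$ with
\begin{equation}\label{large}
(p-1)/2>|G|\,|\Gamma:F_*|.
\end{equation}
Let $\rho:\Gamma\to T$ be reduction mod~$(p)$, through which $\Gamma$ acts on $X$, and let $L=F\cap\ker\rho$. Since $T$ is non-abelian and simple, $\rho(F)=T$ and $\Gamma/L\cong S_3\times T$. Fix $o\in X$, let $\Sigma$ be its stabiliser in $\Gamma$, and put $\Sigma_Q=\Sigma\cap\Gamma_Q$ and $\Sigma_F=\Sigma\cap F$. Then $\Gamma=F\Sigma$, and $\Sigma_F$ is a maximal subgroup of $F$, with $\Sigma_F/L\cong T_o$ solvable.

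\smallskip

{\sl Step 1: a homomorphism $f:\Sigma_Q\to N$.} The cusps of $\Sigma$ correspond to the cycles of $c$ on $X$. As $\rho(c)$ has order $p$, there are at least $n/p=(p+1)/2$ of them. Hence $\Sigma$ has a free factor which is free of rank at least $(p-1)/2$. By (\ref{large}), some $|G|+1$ members of a basis of this factor lie in the same coset of $F_*$. Multiplying $|G|$ of them by the inverse of the remaining one, we obtain a decomposition
\[\Sigma=\Psi*\Phi,\]
where $\Phi$ is contained in $F_*$ and is free with a basis $\{y_g\mid g\in G\}$.

The normal closure $R$ of $\Phi$ in $\Sigma$ is contained in $F_*$, and it is free with basis $\{sy_gs^{-1}\mid s\in\Psi,\ g\in G\}$. We have $\Sigma=R\rtimes\Psi$, and so $\Sigma_Q=R\rtimes\Psi_Q$ where $\Psi_Q=\Psi\cap\Gamma_Q$. Define $f$ to be $\lambda$ on $\Psi_Q$, and define it on $R$ by
\[
f(sy_gs^{-1})=\begin{cases}\lambda(s)g\lambda(s)^{-1}&\hbox{if $s\in\Psi_Q$},\\ 1&\hbox{if $s\in\Psi\setminus\Psi_Q$}.\end{cases}
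\]
These definitions are compatible with the action of $\Psi_Q$ on $R$, so they give a homomorphism $f:\Sigma_Q\to N$. It is over $Q$, since $R\leq F$ and $f(R)\leq G$; in particular $f(\Sigma_F)=G$.

Let $\Phi_0=\Phi\cap L$. Since $f(\Phi)=G$ is perfect, whereas $\Phi/\Phi_0$ embeds in the solvable group $\Sigma_F/L$, we have
\begin{equation}\label{onto}
f(\Phi_0)=G.
\end{equation}
Any $\delta\in\Sigma\setminus\Sigma_Q$ has the form $rs$ with $r\in R$ and $s\in\Psi\setminus\Psi_Q$, so
\begin{equation}\label{killed}
f(\delta\Phi_0\delta^{-1})=1\quad\hbox{for all }\delta\in\Sigma\setminus\Sigma_Q.
\end{equation}

{\sl Step 2: some normalisers.} Let $\cM$ be the set of inverse images, under the epimorphism $f|_L:L\to G$, of the maximal normal subgroups of $G$. This set is non-empty, and $L/M$ is a non-abelian simple quotient of $G$ for each $M\in\cM$. We claim that
\begin{equation}\label{normaliser}
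N_F(M)=\Sigma_F\quad\hbox{for all }M\in\cM.
\end{equation}
Certainly $\Sigma_F$ normalises $M$, as $f(\Sigma_F)=G$. If (\ref{normaliser}) fails then $M$ is normal in $F$, by the maximality of $\Sigma_F$. Conjugation then gives a homomorphism $F\to{\rm Aut}(L/M)$, whose kernel contains $F_*$ and hence $\Phi_0$. But $\Phi_0$ maps onto $L/M$ by (\ref{onto}), so $L/M$ is abelian, a contradiction.

\smallskip

{\sl Step 3: the epimorphism.} For each $x\in X$ choose $u_x\in F$ with $u_xo=x$, taking $u_o=1$. We induce $f$ from $\Sigma_Q$ to $\Gamma_Q$ in the usual way, defining
\[\theta(\gamma)=\bigl(f(u_x^{-1}\gamma\,u_{\gamma^{-1}x})\bigr)_{x\in X}\cdot\rho(\gamma).\]
Every coordinate has the same image in $Q$ as $\gamma$, so $\theta$ is a homomorphism $\Gamma_Q\to N^{[X]}\rtimes T$ over $Q$. It induces an isomorphism from $\Gamma_Q/L$ to $(N^{[X]}\rtimes T)/G^X=Q\times T$. Hence $\theta^{-1}(G^X)=L$, and to prove that $\theta$ is onto it is enough to show that $\theta(L)=G^X$.

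The coordinates of $\theta|_L$ are the epimorphisms
\[f_x:L\to G,\quad\gamma\mapsto f(u_x^{-1}\gamma u_x).\]
Let $L_x=\ker f_x$. The maximal normal subgroups of $L$ containing $L_x$ form the set $\cM_x=\{u_xMu_x^{-1}\mid M\in\cM\}$. By (\ref{normaliser}), the normaliser in $F$ of any member of $\cM_x$ is the stabiliser of $x$ in $F$. These stabilisers are distinct, so the sets $\cM_x$ are mutually disjoint. Thus if $y\neq x$ then $L_xL_y=L$, that is, $f_x(L_y)=G$.

We now use a standard commutator argument (compare~\cite{Rib}). Given $x$, list the other elements of $X$ as $x_1,\ldots,x_{n-1}$. The subgroup
\[[\ldots[[L_{x_1},L_{x_2}],L_{x_3}],\ldots,L_{x_{n-1}}]\]
lies in each $L_{x_j}$, and $f_x$ maps it onto $G$ because $G$ is perfect. Its image under $\theta$ is therefore the factor of $G^X$ indexed by $x$. Hence $\theta(L)=G^X$.

\smallskip

{\sl Step 4: the normaliser of $K=\theta^{-1}(W)$.} This subgroup of $L$ is normal in $\Gamma_Q$. If its normaliser in $\Gamma$ is larger then, since $\Gamma=F\Sigma$, it is normalised by some $\delta\in\Sigma\setminus\Sigma_Q$.

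A simple quotient of $G^X$ is non-abelian, and the images in it of the factors $G$ are commuting normal subgroups, so just one of these images is non-trivial. Moreover the central subgroup $W$ of $G^X$ has trivial image. It follows that the maximal normal subgroups of $L$ containing $K$ are exactly the members of $\bigcup_x\cM_x$. Among these, the ones normalised by $\Sigma_F$ are exactly the members of $\cM_o=\cM$. Since $\delta$ normalises $L$, $K$ and $\Sigma_F$, it permutes $\cM$. By (\ref{killed}) every member of $\cM$ contains $\delta\Phi_0\delta^{-1}$, so every member of $\cM$ contains $\Phi_0$. This contradicts~(\ref{onto}). \hfill$\square$

\subsection{Application to envelopes}

\begin{prop}\label{generated}
There is a finite envelope, with $\pi$ onto, which satisfies {\rm(E1)}, {\rm(E2)}, {\rm(E3)} and
\begin{description}
\item[\rm(E5)] for $i=1,2$ there is an epimorphism $\theta_i:\Gamma_i\to N_i$ over $Q_i$ with $N_\Gamma(\ker\theta_i)=\Gamma_i$.
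\end{description}
\end{prop}

\noindent{\sl Proof.} Let $E$, with kernel $G$, be as in Proposition~\ref{envelope}. By Dirichlet's Theorem there is a prime $p\equiv 1$ mod~$(4|Z|)$ large enough for Theorem~\ref{generation} to apply to both $N_1$ and $N_2$. Then $n\equiv 1$ mod~$(2|Z|)$.

Let $\Delta:E\to E^{[X]}$ be the diagonal embedding, and let
\[W=\Bigl\{(z_x)\in Z^X\Bigm|\prod_{x\in X}z_x=1\Bigr\}.\]
The coordinates of an element of $E^{[X]}$ all have the same image in $A$, so they all induce the same automorphism of $B$. It follows that $\Delta(B)$ and $W$ are normal in $E^{[X]}\rtimes T$. Since $n\equiv 1$ mod~$(|Z|)$ we have $Z^X=\Delta(Z)\times W$, and so $\Delta(B)\cap W=1$. Thus
\[\tilde E=(E^{[X]}\rtimes T)/W\]
is an envelope, with $B$ embedded by $\Delta$ and with the coset of $(e_x)t$ mapped to the common value of $\pi(e_x)$. This map is onto $A$, and its kernel $\tilde G=(G^X\rtimes T)/W$ satisfies (E1).

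To prove (E2), suppose that the coset of $(e_x)t$ centralises $\tilde G$. It then centralises $(G/Z)^X$, and $G/Z\neq 1$, so $t=1$. If $g\in G$ is placed in the factor of $G^X$ indexed by $y$, its commutator with $(e_x)$ is an element of $W$ with at most one non-identity coordinate, so it is trivial. Thus $e_y\in C_E(G)=B$ for all $y$. These elements have the same image under $\mu$, so $(e_x)\in\Delta(B)Z^X=\Delta(B)W$, as required.

To prove (E3), suppose that $(e_x)t$ is indirect, with its square in $\Delta(B)W\leq B^X$. Then $t^2=1$, so $t$ fixes some $y\in X$ since $n$ is odd. The indirect element $e_y$ of $E$ then satisfies $e_y^2\in B$, which is impossible.

Finally, consider the natural homomorphism $(E^0)^{[X]}\to N_i^{[X]}$. It is onto, since its image contains $G^X$ and the diagonal copy of $N_i$. Its kernel is $\Delta(D_i)$, since $\pi$ is injective on $D_i$. Hence
\[\tilde E^0/D_i\cong(N_i^{[X]}\rtimes T)/W\]
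over $Q_i$. As $Z\leq Z(G)$, Theorem~\ref{generation} gives (E5). \hfill$\square$

\section{Realising finite groups}

\subsection{Construction of the surfaces}\label{construction}

Property (E5) provides two curves on which $G$ acts, but the action on their product need not be free. To make it free we adjoin a direct factor $U\times U$ to $G$. Interchanging two isomorphic factors is a device of Bauer, Catanese and Grunewald~\cite{BCG}, and the use of a direct factor to enforce freeness in the whole product is modelled on~\cite[Lemma~6.2]{Jon}.

\begin{prop}\label{surfaces}
There are infinitely many non-isomorphic Beauville surfaces $\cS=(\cC_1\times\cC_2)/\hat G$ of unmixed type with $\Aut\cS\cong A$, such that the branch action is isomorphic to the given action of $A$. They can be chosen so that $\hat G$ is perfect, and so that its normaliser in ${\rm Aut}(\cC_1\times\cC_2)$ contains no indirect involution.
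\end{prop}

\noindent{\sl Proof.} Let $E$, $G$ and $\theta_i$ be as in Proposition~\ref{generated}, and put $m=|G|\geq 60$. Choose a prime $\ell\equiv 1$ mod~$(4m^3)$, and let $U=L_2(\ell)$. Define
\[\hat E=(U\times U)\rtimes E,\]
where the direct elements of $E$ act trivially on $U\times U$, and the indirect elements interchange the two coordinates. With $\pi$ trivial on $U\times U$, this is an envelope. Its kernel $\hat G=U\times U\times G$ is perfect, and $\hat N_i:=\hat E^0/D_i=U\times U\times N_i$. It inherits (E2) and (E3) from $E$, as one sees by projecting to $E$ and using $Z(U)=1$.

\smallskip

{\sl Step 1: the epimorphisms.} By Lemma~\ref{eta} there are epimorphisms $\eta_j:\Gamma\to U$, for $j=1,2,3$, such that $\eta_j(c^2)$ has order $m^j$. Define
\[\hat\theta_1=(\eta_2,\eta_1,\theta_1):\Gamma_1\to\hat N_1\quad{\rm and}\quad
\hat\theta_2=(\eta_1,\eta_3,\theta_2):\Gamma_2\to\hat N_2,\]
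and let $K_i=\ker\hat\theta_i\leq F$. The restrictions of the maps $\eta_j$ to $F$ are onto the simple group $U$, and they have distinct kernels, so any two of them map $F$ onto $U\times U$. Since $\ell>m$, the groups $U\times U$ and $G$ have no non-trivial common quotient. Hence $\hat\theta_i(F)=\hat G$, and so $\hat\theta_i$ is onto.

The subgroup $(\ker\theta_i)/K_i=U\times U$ of $F/K_i=\hat G$ is characteristic, since it is generated by the elements of order $\ell$. Any element of $\Gamma$ normalising $K_i$ therefore normalises $\ker\theta_i$, so (E5) gives
\begin{equation}\label{exact}
N_\Gamma(K_i)=\Gamma_i.
\end{equation}

{\sl Step 2: the curves.} Let $\cC_1$ be the compactification of ${\mathbb H}/K_1$. The group $\hat E^0$ acts on it through $\hat N_1\cong\Gamma_1/K_1$, with kernel $D_1$, and it permutes $0,1$ and $\infty$ as $A^0$ permutes $\Omega_1$. The image in $\hat G$ of any conjugate of $c^2$ has coordinates of orders $m^2$, $m$ and a divisor of $m$. It therefore has order $m^2$, and Lemma~\ref{curve} applies. For each prime $r$ dividing $m$, the integer $m^2/r$ is a multiple of $m$. It follows that every element of prime order in $\hat G$ with a fixed point on $\cC_1$ lies in $U\times 1\times 1$.

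If $A=A^0$, let $\cC_2$ be the compactification of ${\mathbb H}/K_2$. The same argument shows that the non-trivial stabilisers in $\hat G$ now have order $m^3$, and that their elements of prime order lie in $1\times U\times 1$.

If $A\neq A^0$, we instead induce the action on $\cC_1$ from $\hat E^0$ to $\hat E$. This gives a holomorphic action of $\hat E$ on
\[\hat E\times_{\hat E^0}\cC_1=\cC_1\sqcup\cC_2,\]
where $\cC_2=s\,\cC_1$ for any indirect $s\in\hat E$. The point stabilisers on $\cC_2$ are the conjugates by $s$ of those on $\cC_1$, so again the elements of prime order in $\hat G$ with fixed points on $\cC_2$ lie in $1\times U\times 1$. The six branch points form the $A$-set induced from the $A^0$-set $\Omega_1$, and so do the vertices of $K_{3,3}$.

In both cases we have an action of $\hat E$ on $\cC_1\sqcup\cC_2$ which induces the given action of $A$ on the branch points. The kernel of $\hat E^0$ on $\cC_i$ is $D_i$, so $\hat E$ acts faithfully, and $\hat G$ acts faithfully on each curve. No element of prime order in $\hat G$ has fixed points on both curves, so $\cS=(\cC_1\times\cC_2)/\hat G$ is a Beauville surface. By Lemma~\ref{curve} and (\ref{exact}), every automorphism of $\cC_i$ normalising $\hat G$ is induced by an element of $\hat E^0$. (When $A\neq A^0$, this follows for $\cC_2$ by conjugating by $s$.)

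\smallskip

{\sl Step 3: the automorphism group.} Let $\alpha\in{\rm Aut}(\cC_1\sqcup\cC_2)$ normalise $\hat G$. We must show that $\alpha\in\hat E$. If $A=A^0$ then $\alpha$ is direct, because the non-trivial stabilisers on the two curves have different orders $m^2$ and $m^3$. If $A\neq A^0$ then we can multiply $\alpha$ by an element of $\hat E$ to make it direct. In either case, after multiplying by an element of $\hat E^0$, we may assume that $\alpha$ is the identity on $\cC_1$.

Since $\hat G$ is faithful on $\cC_1$, it follows that $\alpha$ centralises $\hat G$. Now $\alpha$ agrees on $\cC_2$ with some $e\in\hat E^0$, and since $\hat G$ is faithful on $\cC_2$ this element $e$ also centralises $\hat G$. By (E2) we have $e=d_1d_2$ with $d_i\in D_i$. Then $\alpha$ and $d_1$ agree on both curves, so $\alpha=d_1\in\hat E$.

Thus $\hat E$ is the normaliser of $\hat G$, and $\Aut\cS=\hat E/\hat G\cong A$. By (E3) there are no indirect involutions in $\hat E$. Finally, $\cS$ has Euler number
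\[e(\cC_1)e(\cC_2)/|\hat G|\geq(1-3/m^2)^2\,|\hat G|,\]
which tends to infinity with $\ell$, so we obtain infinitely many surfaces. \hfill$\square$

\subsection{The classification}

Propositions~\ref{necessary} and~\ref{surfaces} together give our main result.

\begin{thm}\label{unmixed}
Let a finite group $A$ act on $K_{3,3}$, not necessarily faithfully, and let $B_1$ and $B_2$ be the pointwise stabilisers of the two parts. Then the following are equivalent:
\begin{description}
\item[\rm(a)] there is a Beauville surface $\cS$ of unmixed type, and an isomorphism $A\to\Aut\cS$ under which the given action is isomorphic to the branch action;
\item[\rm(b)] $[B_1,B_2]=1$.
\end{description}
When these conditions hold there are infinitely many such surfaces. In particular, a finite group is isomorphic to the automorphism group of a Beauville surface of unmixed type if and only if it has an admissible action on $K_{3,3}$. \hfill$\square$
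\end{thm}

In a group $G^+$ defining a surface of mixed type, no indirect element can be an involution~\cite[Lemma~5]{FG}. This was the reason for imposing (E3), which now allows us to deal with the mixed case.

\begin{thm}\label{mixed}
A finite group $A$ is isomorphic to the automorphism group of a Beauville surface of mixed type if and only if it has an abelian normal subgroup with quotient isomorphic to a subgroup of $S_3$. Moreover, every action of $A$ on three points with an abelian kernel is isomorphic to the branch action for infinitely many such surfaces.
\end{thm}

\noindent{\sl Proof.} The condition is necessary by Proposition~\ref{necessarymixed}. Conversely, let $A$ act on a set $\Omega$ of three points, with abelian kernel $I$. Let $A\times\langle\tau\rangle\cong A\times C_2$ act on the complete bipartite graph with parts $\Omega\times\{1\}$ and $\Omega\times\{2\}$, where $A$ acts on the first coordinate and $\tau$ on the second. Here $B_1=B_2=I$, so the action is admissible. Let $\cS^0=(\cC_1\times\cC_2)/\hat G$ be a surface given by Proposition~\ref{surfaces} for this action, and let $G^+$ be the inverse image of $\langle\tau\rangle$ in the normaliser of $\hat G$.

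If $e\in G^+\setminus\hat G$ then $e$ is indirect, so $e^2$ is a non-identity element of $\hat G$. Thus $e^2$, and hence $e$, has no fixed points on $\cC_1\times\cC_2$. It follows that $\cS=(\cC_1\times\cC_2)/G^+$ is a Beauville surface of mixed type. By (\ref{centraliser}) we have
\[\Aut\cS\cong(A\times\langle\tau\rangle)/\langle\tau\rangle\cong A,\]
and the branch action is that on $\Omega$. The Euler numbers $e(\cS)=e(\cS^0)/2$ are unbounded, so there are infinitely many such surfaces. \hfill$\square$

\section{Consequences and examples}

\subsection{Inner and outer automorphism groups}

Conjugation makes $\Inn\cS$ a module for $\Out\cS$. The next result determines which modules occur. It extends Theorems~5.6, 5.7 and~6.4 of~\cite{Jon}, in which the outer automorphism groups are $S_3\times S_3$, the trivial group and $S_3\wr S_2$.

\begin{cor}\label{modules}
Let $Q$ be any subgroup of $S_3\wr S_2$, let $J_1$ and $J_2$ be its intersections with the two direct factors of $S_3\times S_3$, and let $H$ be a finite $Q$-module. There is a Beauville surface $\cS$ of unmixed type with $\Out\cS=Q$, for a suitable labelling of the branch points, and with $\Inn\cS\cong H$ as a $Q$-module, if and only if $J_1$ and $J_2$ act trivially on $H$. In this case we can take $\Aut\cS\cong H\rtimes Q$. In particular, $H\times Q$ occurs for every finite abelian group $H$ and every $Q$.
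\end{cor}

\noindent{\sl Proof.} The groups $B_1$ and $B_2$ are the inverse images of $J_1$ and $J_2$ in some order. In an admissible action they centralise $I$, so the condition is necessary. If it holds, then in the action of $H\rtimes Q$ on $K_{3,3}$ the pointwise stabilisers of the two parts are $H\times J_1$ and $H\times J_2$. These commute, so Theorem~\ref{unmixed} applies. \hfill$\square$

\medskip

\noindent{\bf Example 7.1} Let $A$ be the direct product of two non-abelian groups of order $21$. It is a split extension of $C_7\times C_7$ by $C_3\times C_3$, so it is not excluded by the results of~\cite{Jon}. Nevertheless it is not the automorphism group of a Beauville surface. Its normal Sylow $7$-subgroup is self-centralising, so it has no abelian subgroup of index $1$ or $3$. As $|A|$ is odd, this rules out the mixed case, and shows that an admissible action on $K_{3,3}$ must have image $C_3\times C_3$. But then $B_1B_2=A$, so $I$ is a central subgroup of order $49$, whereas $Z(A)=1$.

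\subsection{Derived length}

\begin{cor}\label{indexthree}
Every finite group having a homomorphism to $S_3$ with abelian kernel is the automorphism group of a Beauville surface of mixed type, and also of one of unmixed type with only direct automorphisms. This applies to every finite group with an abelian subgroup of index at most $3$.
\end{cor}

\noindent{\sl Proof.} The mixed case is Theorem~\ref{mixed}. For the unmixed case, let the group act through this homomorphism on each part of $K_{3,3}$. Then $B_1=B_2$ is abelian, so the action is admissible. For the last assertion, use the action on the cosets of the abelian subgroup. \hfill$\square$

\begin{cor}
The automorphism group of any Beauville surface has derived length at most $3$, and this bound is attained by surfaces of both types.
\end{cor}

\noindent{\sl Proof.} In the mixed case the bound follows from Proposition~\ref{necessarymixed}, so consider an admissible action of a group $A$ on $K_{3,3}$. If $B_1=B_2=I$ then $A^0/I$ embeds in $S_3$. Thus $A/I$ has order at most $12$, so it is metabelian, and the bound follows.

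Otherwise we may suppose that $B_2\not\leq B_1$. Then $A^0/B_1B_2$ is a proper quotient of $A^0/B_1\leq S_3$, so it has order at most $2$, and $A/B_1B_2$ is abelian. Each $B_i$ is a central extension of $I$ by a subgroup of $S_3$, so it has an abelian subgroup of index at most $2$. Hence $B_1B_2$, as a quotient of $B_1\times B_2$, is metabelian, and again the bound follows.

By Corollary~\ref{indexthree} the group $S_4$, which has derived length $3$, occurs for both types. \hfill$\square$

\subsection{Non-split extensions}\label{nonsplit}

A generalised quaternion group has a cyclic subgroup of index $2$, so by Corollary~\ref{indexthree} it is the group $A^0$ of direct automorphisms of some Beauville surface of unmixed type. This conflicts with~\cite[Example~3.1]{Jon}, which depends on the assertion in~\cite[\S3.2]{Jon} that $A^0$ splits over $I$ whenever $|A^0:I|=2$ or $4$. It is true, as shown there, that if $G$ has index $2$ in its normaliser in $\Aut\cC_i$ then this extension splits. However, two automorphisms of $\cC_1$ and $\cC_2$ define an automorphism of $\cS$ only if they induce the same automorphism of $G$. To achieve this one may have to multiply one of them by an element of $G$, and this can change its order. Here is a small example, independent of Sections~4 to~6, in which the extension does not split.

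\medskip

\noindent{\bf Example 7.2} We describe the two coverings by their generating triples $(a_i,b_i,(a_ib_i)^{-1})$, as in~\cite[\S2]{Jon}. Let $G=SL_2(13)$, and let
\[
a_1=\begin{pmatrix}1&6\\0&1\end{pmatrix},\quad
b_1=\begin{pmatrix}1&0\\6&1\end{pmatrix},\quad
a_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
b_2=\begin{pmatrix}1&8\\5&2\end{pmatrix}.
\]
The transvections $a_1$ and $b_1$ generate $G$, and $a_1b_1$ has trace $-1$, so the first triple has type $(13,13,3)$. The elements $a_2$, $b_2$ and $a_2b_2$ have traces $0$, $3$ and $-3$, so the second triple has type $(4,14,7)$. Its image in $L_2(13)$ has type $(2,7,7)$. The only proper subgroups of $L_2(13)$ of order divisible by $14$ are dihedral of order $14$, and these contain no triple of this type. Since $a_2^2=-1$, it follows that $a_2$ and $b_2$ generate $G$. Both types are hyperbolic, and the orders in the first are coprime to those in the second, so we obtain a Beauville surface $\cS$, with $I\cong Z(G)\cong C_2$.

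The two types are different, so all automorphisms of $\cS$ are direct. The three branching orders for $\cC_2$ are distinct, so $G$ is its own normaliser in $\Aut\cC_2$. Each automorphism of $\cS$ therefore has a unique lift acting trivially on $\cC_2$, and $\Aut\cS$ is isomorphic to the centraliser of $G$ in $\Aut\cC_1$. Conjugation by the involution $u=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ interchanges $a_1$ and $b_1$. By~\cite[\S3.1, case~(a)]{Jon}, the normaliser of $G$ in $\Aut\cC_1$ is therefore
\[G\rtimes\langle u\rangle=\{g\in GL_2(13)\mid\det g=\pm1\}.\]
The centraliser of $G$ in this group consists of the scalars $\pm1$ and $\pm5$. Thus $\Aut\cS\cong C_4$, which does not split over $I\cong C_2$.

\end{document}
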